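\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathscr Q}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Least dilatation on 2-complexes]{Mappings of Least Dilatation between
2-Complexes and the Gerstenhaber--Rauch Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
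The least maximal dilatation of a homeomorphism between closed Riemann surfaces
is given by a max--min of Dirichlet energies. This is the Gerstenhaber--Rauch
principle. Freidin and Gras Andreu have proposed to obtain Teichm\"uller maps
between two-dimensional simplicial complexes from the same principle. For
Euclidean complexes we settle the matter in the negative:
\begin{center}\textit{On every complex with more than one face the principle
fails\\ for a nonempty open set of pairs of Euclidean metrics.}\end{center}
The max--min can be an arbitrarily small fraction of the predicted value, even
when the complex is a triangulated surface. We identify the quantity that it
does compute:
\begin{center}\textit{The max--min is the smallest supremum of an average of
distortion functions.}\end{center}
The principle remains true for piecewise affine maps whose Hopf differentials
are balanced along the edges.
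\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given two piecewise flat metrics on a polyhedron, one would like to find the
most nearly conformal homeomorphism between them. Throughout, $X$ is a finite
two-dimensional simplicial complex in which every simplex lies in a triangle,
called a \emph{face}. We assume that any two faces are joined by a chain of
faces with common edges. Any number of faces may meet along an edge. A
\emph{Euclidean metric} on $X$ is a choice of edge lengths which satisfy the
strict triangle inequalities in each face.

For two Euclidean metrics $\sigma$ and $\tau$, let $\Q$ be the class of
homeomorphisms $f\colon (X,\sigma)\to(X,\tau)$ which take each simplex onto
itself and are quasiconformal in each face. These maps fix the vertices and are
free to slide along the edges. Let $K_f(y)\ge1$ be the ratio of the singular
values of $Df$ at $f^{-1}(y)$. Note that it is a function on the target. Put
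\[
K[f]=\esssup K_f,\qquad K_*=\inf_{f\in\Q}K[f],
\]
\[
\D_f=\frac12\Big(K_f+\frac1{K_f}\Big),\qquad
\D_*=\frac12\Big(K_*+\frac1{K_*}\Big).
\]
We call $\D_f$ the \emph{distortion function} of $f$. A map with $K[f]=K_*$ is
called \emph{extremal}.

A \emph{weight} is a measurable function $w\ge0$ on $(X,\tau)$ with integral
$1$. It defines a conformal metric $w\tau$ of unit area, for which the Dirichlet
energy is
\begin{equation}\label{energy}
\E_w[f]=\frac12\iint_X|Df|^2\,w(f)\dd A_\sigma=\iint_X\D_f\,w\dd A_\tau .
\end{equation}
The second expression shows that
\begin{equation}\label{maxmin}
\M:=\sup_w\,\inf_{f\in\Q}\E_w[f]\;\le\;\D_* .
\end{equation}

\begin{definition}
The \emph{Gerstenhaber--Rauch principle} holds for the pair $(\sigma,\tau)$ if
$\M=\D_*$.
\end{definition}

For Riemann surfaces, where $f$ ranges over a homotopy class, this equality was
proposed by Gerstenhaber and Rauch \cite{GR} in 1954 as a route to
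Teichm\"uller's theorem. It was taken up by Reich and Strebel \cite{Re,RS}.
Kuwert \cite{Ku} proved that the Teichm\"uller map has least energy for the flat
metric of its terminal differential, and Mese \cite{Me} constructed the
Teichm\"uller map from the max--min.

Charitos and Papadopoulos \cite{CP} introduced Teichm\"uller spaces of
two-dimensional complexes. Freidin and Gras Andreu \cite{FG1,FG2} then set the
goal of producing Teichm\"uller maps between such complexes by the
Gerstenhaber--Rauch scheme, for Euclidean and for ideal hyperbolic metrics. They
proved existence and regularity for the inner problem in \eqref{maxmin}, with
nonpositively curved weights. The principle itself has, to our knowledge,
remained open.

If $X$ is a single triangle, the Riemann map gives $\M=\D_*=1$. This turns out
to be the only complex on which the principle holds for all Euclidean metrics.

\begin{theorem}[Failure]\label{thmfail}
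Suppose that $X$ has at least two faces, and let $\eta>0$. Then
\[
\M<\Big(\frac12+\eta\Big)\,\D_*
\]
for a nonempty open set of pairs of Euclidean metrics on $X$.
\end{theorem}

Restricting the weights or enlarging the class of maps, as is done in
\cite{FG2}, does not help; see \S\ref{classes}. Kuwert's theorem is lost as
well. When $\M<\D_*$, no extremal map $f$ can minimize $\E_w$ for a weight
carried by the set $\{K_f=K_*\}$.

With more faces the gap becomes arbitrarily large. Let $S_N$ be the strip with
vertices
\begin{equation}\label{strip}
V_0,\;W_1,\;V_1,\;W_2,\;V_2,\;\dots,\;W_N,\;V_N,\;W_{N+1},
\end{equation}
whose $2N$ faces are spanned by the triples of consecutive vertices in this
list. It is a triangulated disk. Recall that a subcomplex $Z\subset X$ is
\emph{full} if it contains every simplex of $X$ whose vertices lie in $Z$.

\begin{theorem}[No uniform comparison]\label{thmgap}
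Suppose that $X$ contains $S_N$ as a full subcomplex, and let $\eta>0$. Then
\[
\M<\Big(\frac1{N+1}+\eta\Big)\,\D_*
\]
for a nonempty open set of pairs of Euclidean metrics on $X$.
\end{theorem}

Every compact surface has triangulations of this kind, for every $N$. Thus the
ratio $\M/\D_*$ has infimum zero over the triangulations of any given surface.

The next result says what the max--min measures.

\begin{theorem}[Value of the max--min]\label{thmvalue}
Let $\mathscr C\subset L^\infty(X,\tau)$ be the weak-$*$ closed convex hull of
$\{\D_f\colon f\in\Q\}$. Then
\[
\M=\min\{\|u\|_\infty\colon u\in\mathscr C\}.
\]
\end{theorem}

So the principle holds exactly when nothing is gained by averaging over several
maps. There is a natural situation in which this is the case. Let $A\in\Q$ be
the map that is affine on each face. For each edge $e$ fix a unit tangent vector
$t_e$ in the metric $\sigma$. For a face $T\supset e$ let $n_{T,e}$ be the outer
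unit normal, and set
\[
\beta_{T,e}=\langle DA|_T\,t_e\,,\,DA|_T\,n_{T,e}\rangle .
\]
In a coordinate $z$ on $T$ with $t_e=1$ and $n_{T,e}=i$, this equals
$-2\im(A_z\overline{A_{\bar z}})$. Thus it measures the failure of the Hopf
differential of $A$ to be real along $e$.

\begin{theorem}[Balanced maps]\label{thmbalanced}
Suppose that there are numbers $w_T\ge0$, not all zero, such that $w_T=0$ unless
$A$ has dilatation $K[A]$ on $T$, and
\begin{equation}\label{balance}
\sum_{T\supset e}w_T\,\beta_{T,e}=0\qquad\text{for every edge }e .
\end{equation}
Then $A$ is extremal and $\M=\D_*$. Every extremal map agrees with $A$ on the
faces where $w_T>0$.
\end{theorem}

On an edge that lies in a single face, \eqref{balance} asks that the weighted
Hopf differential be real. For doubly connected domains, the corresponding
criterion for least energy is due to Iwaniec and Onninen \cite{IO}.

Here is the idea behind Theorems \ref{thmfail} and \ref{thmgap}. We take very
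thin faces, all lying over one interval. Their vertices force this interval to
be compressed into a much shorter one. Each face resists the compression with
its own density, and its total resistance is the same for all maps. In the
language of \cite{IOn,IO}, that total is the integral of a \emph{free
Lagrangian}. A single map must satisfy all the faces at every point, so it pays
the integral of the largest density. On the other hand, one can put the whole
compression into a narrow window and move the window about. The average of these
maps pays only the largest of the integrals.

The counterexamples concern Euclidean metrics. We do not settle the ideal
hyperbolic case; see \S\ref{open}.

\section{Notation and Preliminaries}

\subsection{Quasiconformal maps of faces}
We use the standard theory as found in \cite{AIM}. A map $f\in\Q$ is of Sobolev
class $W^{1,2}$ in each face and obeys the change of variables formula. This
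gives the second equality in \eqref{energy}. If $R$ is an open subset of a face
and $S$ is Lipschitz near the closure of $f(R)$, then
\begin{equation}\label{quasiinv}
\iint_R|\nabla(S\circ f)|^2\le K[f]\iint_{f(R)}|\nabla S|^2 .
\end{equation}
Since three boundary points of each face are fixed, the usual normal family
argument shows that extremal maps exist.

\subsection{Other classes of weights and maps}\label{classes}
The conformal factors in \cite{FG2} are, for Euclidean metrics, continuous on
$X$ and subject to curvature conditions. After normalization they are among our
weights. Two classes of maps are used there. The first consists of all finite
energy maps that take each simplex into itself, and it contains $\Q$. The second
consists of those which are diffeomorphisms in each open face.

A finite energy homeomorphism between triangles, continuous up to the boundary,
is a uniform and strong $W^{1,2}$-limit of diffeomorphisms with the same
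boundary values \cite{IKO1,IKO2}. Hence, for continuous $w$, the infimum of
$\E_w$ over either class is at most its infimum over $\Q$. The max--min formed
with any of these choices is therefore at most $\M$, and Theorems
\ref{thmfail} and \ref{thmgap} apply to it.

\subsection{Dependence on the metrics}\label{continuity}
The affine map between two nearby Euclidean metrics has dilatation at most some
$\lambda$ close to $1$. Composing with it, on either side, changes $K_f$ and
$\D_f$ at corresponding points by a factor between $1/\lambda$ and $\lambda$.
Weights can be transported by the same map. Thus $\M$ and $\D_*$ are continuous
functions of $(\sigma,\tau)$. In Theorems \ref{thmfail} and \ref{thmgap} it is
therefore enough to find one pair of metrics.

\section{Averages of Distortion Functions, Proof of Theorem \ref{thmvalue}}

\begin{lemma}\label{average}
Let $\{f_t\}_{t\in I}\subset\Q$ be a family, indexed by a bounded interval, for
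which $(t,y)\mapsto\D_{f_t}(y)$ is measurable. Then
\[
\M\le\esssup_{y\in X}\;\frac1{|I|}\int_I\D_{f_t}(y)\dd t .
\]
\end{lemma}

\begin{proof}
For each weight, $\inf_f\E_w[f]\le|I|^{-1}\int_I\E_w[f_t]\dd t$. Now apply
\eqref{energy} and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmvalue}]
Let $u\in\mathscr C$. For each weight $w$ we have
\[
\|u\|_\infty\ge\iint_X u\,w\ge\inf_f\E_w[f].
\]
Hence $\|u\|_\infty\ge\M$.

Suppose that $\mathscr C$ does not meet the ball $\{\|u\|_\infty\le\M\}$. This
ball is convex and weak-$*$ compact. By the Hahn--Banach theorem there is
$g\in L^1$, necessarily nonzero, such that
\[
\inf_f\iint_X\D_f\,g>\M\,\|g\|_1 .
\]
As $\D_f\ge0$, the weight $w=|g|/\|g\|_1$ satisfies $\inf_f\E_w[f]>\M$. This
contradicts the definition of $\M$.
\end{proof}

\section{Balanced Hopf Differentials, Proof of Theorem \ref{thmbalanced}}

Multiply the numbers $w_T$ by a constant so that they define a weight $w$. Let
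$f\in\Q$, and write $v=f-A$ in Euclidean coordinates on each face. Both $f$ and
$A$ take an edge $e$ onto itself. Therefore $v=v_e\,DA\,t_e$ on $e$, where the
real function $v_e$ is the same for all faces containing $e$. The divergence
theorem gives
\[
\iint_T\langle DA,Dv\rangle=\int_{\partial T}\langle DA\,n,v\rangle
=\sum_{e\subset T}\beta_{T,e}\int_e v_e .
\]
Multiply by $w_T$ and sum over the faces. The result is zero by
\eqref{balance}, so
\begin{equation}\label{identity}
\E_w[f]=\E_w[A]+\frac12\sum_Tw_T\iint_T|Dv|^2 .
\end{equation}
The weight is carried by faces on which $A$ has dilatation $K[A]$. Hence
\[
\M\ge\E_w[A]=\frac12\Big(K[A]+\frac1{K[A]}\Big)\ge\D_*\ge\M ,
\]
and equality holds throughout.

If $f$ is extremal, then $\E_w[f]\le\D_*=\E_w[A]$. By \eqref{identity}, $v$ is
constant on each face with $w_T>0$. It vanishes at the vertices, so it vanishes
on that face.\qed

\section{Thin Complexes}

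\subsection{Diagrams}
A \emph{diagram} of a complex $Z$ assigns to each vertex $v$ a point
$(x_v,z_v)\in\R^2$. We require that the three vertices of each face have
distinct abscissas and are not collinear. The distances between these points
define a Euclidean metric on $Z$. Different faces may overlap in the plane; this
plays no role.

Let $T$ be a face with vertices $a,b,c$, where $x_a<x_b<x_c$. We call $b$ its
\emph{middle vertex}. After a reflection in the horizontal axis, if necessary,
the triangle is
\[
\{(x,\;\ell(x)+s\,h_T(x))\colon x_a\le x\le x_c,\ 0\le s\le1\}.
\]
Here $\ell$ is affine. The \emph{height} $h_T$ vanishes at $x_a$ and $x_c$, is
positive at $x_b$, and is affine in between. We use $(x,s)$ as coordinates on
$T$. The edge $ac$ is the set $s=0$, and the other two edges form the set $s=1$.

Now take a second diagram $(y_v,\zeta_v)$ of $Z$, such that $y_u<y_v$ exactly
when $x_u<x_v$. Denote the corresponding functions by $L$ and $H_T$, and the
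coordinates by $(y,s)$. Fix $\Lambda\ge1$. For $\eps>0$ define the metrics
\begin{equation}\label{thin}
\sigma_\eps\ \text{ by the diagram }(x_v,\eps z_v),\qquad
\tau_\eps\ \text{ by the diagram }(y_v,\Lambda\eps\zeta_v).
\end{equation}
We shall let $\eps\to0$ while $\Lambda$ stays fixed.

\subsection{Fibered maps}
Let $\psi$ be an increasing piecewise affine homeomorphism of $\R$ with
$\psi(y_v)=x_v$ for all vertices. On each face define
$F_\psi\colon(Z,\sigma_\eps)\to(Z,\tau_\eps)$ by
\[
(\psi(y),s)\longmapsto(y,s).
\]
On every edge the point of abscissa $\psi(y)$ goes to the point of abscissa $y$.
So the definitions agree on common edges. Set
\begin{equation}\label{defq}
q_T^\psi(y)=\frac{H_T(y)\,\psi'(y)}{h_T(\psi(y))},\qquad y_a<y<y_c .
\end{equation}

\begin{lemma}\label{fibered}
Let $\psi$ range over a family whose slopes lie between two fixed positive
constants. Then the functions $q_T^\psi$ lie between two positive constants, the
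maps $F_\psi$ belong to $\Q$, and
\[
\D_{F_\psi}(y,s)=\frac12\Big(\Lambda\,q_T^\psi(y)
+\frac1{\Lambda\,q_T^\psi(y)}\Big)+O(\Lambda\eps^2)
\]
almost everywhere on $T$, uniformly over the family.
\end{lemma}

\begin{proof}
Each of $h_T$ and $H_T$ is comparable to the distance to the ends of its
interval. Hence $H_T(y)/h_T(\psi(y))$ lies between two positive constants, and
so does $q_T^\psi$.

Write $\varphi=\psi^{-1}$. In Cartesian coordinates the map is
\[
\big(x,\ \eps(\ell+s\,h_T)(x)\big)\longmapsto
\big(\varphi(x),\ \Lambda\eps(L+s\,H_T)(\varphi(x))\big).
\]
Its differential is
\[
\begin{pmatrix}\varphi'&0\\ \Lambda\eps\,B&\Lambda H_T/h_T\end{pmatrix},
\qquad B=(L'+sH_T')\,\varphi'-\frac{H_T}{h_T}\,(\ell'+sh_T').
\]
The function $B$ is uniformly bounded, so $F_\psi$ is bi-Lipschitz on $T$. The
formula follows on dividing the squared norm of this matrix by twice its
determinant.
\end{proof}

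Observe that
\begin{equation}\label{free}
\int_{y_1}^{y_2}\frac{q_T^\psi(y)}{H_T(y)}\dd y
=\int_{\psi(y_1)}^{\psi(y_2)}\frac{\mathrm dx}{h_T(x)}
\end{equation}
depends only on the values of $\psi$ at $y_1$ and $y_2$. This is the free
Lagrangian mentioned in the introduction.

\subsection{Limits of quasiconformal maps}
The next lemma shows that in the limit all quasiconformal maps are bound by
\eqref{free}. Its last part is a length--area estimate in the manner of
Gr\"otzsch.

\begin{lemma}\label{limit}
Let $\eps_n\to0$. Suppose that
$f_n\colon(Z,\sigma_{\eps_n})\to(Z,\tau_{\eps_n})$ belong to $\Q$ and satisfy
$K[f_n]\le K$. Then to each face $T$, with vertices $a,b,c$ as above, there
corresponds a continuous nondecreasing function
$\varphi_T\colon(x_a,x_c)\to[y_a,y_c]$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\varphi_T(x_b)=y_b$.
\item If $T$ and $T'$ have a common edge, then $\varphi_T=\varphi_{T'}$ on the
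open interval over which that edge lies.
\item If $x_a<\alpha<\beta<x_c$ and
$y_a<\varphi_T(\alpha)\le\varphi_T(\beta)<y_c$, then
\[
\Lambda\int_\alpha^\beta\frac{\mathrm dx}{h_T(x)}\le
K\int_{\varphi_T(\alpha)}^{\varphi_T(\beta)}\frac{\mathrm dy}{H_T(y)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $T$ with its triangle in the diagram $(x_v,z_v)$. Let $u_n(x,z)$ be the
abscissa of $f_n(x,\eps_nz)$. The target face has area $C\Lambda\eps_n$, with
$C$ independent of $n$. Apply \eqref{quasiinv} with $S=y$ and rescale to obtain
\[
\iint_T\Big(|\partial_xu_n|^2+\eps_n^{-2}|\partial_zu_n|^2\Big)\dd x\dd z
\le CK\Lambda .
\]
We pass to a subsequence, the same for all faces, along which $u_n$ converges
weakly in $W^{1,2}(T)$ and strongly in $L^2(\partial T)$. The limit does not
depend on $z$; call it $\varphi_T(x)$. Since
$\int h_T|\varphi_T'|^2\dd x<\infty$, it is continuous on $(x_a,x_c)$.

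The restriction of $u_n$ to an edge is an increasing function of $x$, and it
tends to $\varphi_T$ in $L^2$. Monotone functions with a continuous $L^2$-limit
converge at every interior point. Thus $u_n\to\varphi_T$ pointwise on each open
edge. It follows that $\varphi_T$ is nondecreasing and that (ii) holds.
Moreover, $u_n\le y_b$ on the edge $ab$ and $u_n\ge y_b$ on the edge $bc$. As
$\varphi_T$ is continuous at $x_b$, this gives (i).

It remains to prove (iii). We have $\partial_zu_n\to0$ in $L^2(T)$. Along a
further subsequence, therefore, the oscillation of $u_n$ tends to zero on almost
every vertical segment. By continuity we may assume that this happens over
$\alpha$ and over $\beta$. Let $R_n$ be the part of the open source face where
$\alpha<x<\beta$. Choose
\[
y_a<y_1<\varphi_T(\alpha),\qquad \varphi_T(\beta)<y_2<y_c .
\]
For large $n$ the abscissa of $f_n$ lies in $(y_1,y_2)$ on the two vertical
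sides of $R_n$. By monotonicity along the edges, the same is true on all of
$\partial R_n$. Since $f_n$ is an open map, $f_n(R_n)$ lies over $(y_1,y_2)$.

Let $S$ be the coordinate $s$ on the target face. Over $(y_1,y_2)$ it is
Lipschitz, and
\[
|\nabla S|^2=\frac{1+O(\Lambda^2\eps_n^2)}{(\Lambda\eps_nH_T)^2}.
\]
The function $S\circ f_n$ runs from $0$ to $1$ along each vertical segment of
$R_n$, and this segment has length $\eps_nh_T(x)$. The Cauchy--Schwarz
inequality and \eqref{quasiinv} yield
\[
\int_\alpha^\beta\frac{\mathrm dx}{\eps_nh_T}
\le\iint_{R_n}|\nabla(S\circ f_n)|^2
\le K\,(1+o(1))\int_{y_1}^{y_2}\frac{\mathrm dy}{\Lambda\eps_nH_T}.
\]
Multiply by $\Lambda\eps_n$ and let $n\to\infty$. Then let
$y_1\to\varphi_T(\alpha)$ and $y_2\to\varphi_T(\beta)$.
\end{proof}

\section{A Strip of Thin Triangles}

\subsection{The two diagrams}\label{diagrams}
We now take $Z=S_N$, see \eqref{strip}. Its faces are
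\[
P_j=V_{j-1}W_jV_j,\qquad Q_j=W_jV_jW_{j+1},\qquad j=1,\dots,N .
\]
Fix numbers
\[
0=a_0<a_1<\dots<a_N<1,\qquad 0<\delta<a_1/2 .
\]
In this section $C$ denotes constants that depend only on $N$ and
$a_1,\dots,a_N$. Constants written $C_\delta$ may depend on all the data except
$\Lambda$, $\eps$ and the parameter $t$ introduced in \S\ref{window}.

The abscissas of the vertices are as follows.
\[
\begin{array}{c|ccc}
v&V_j\ \ (0\le j\le N)&W_j\ \ (1\le j\le N)&W_{N+1}\\ \hline
x_v&-a_j&j+1&1\\
y_v&-a_j&j+1&\delta
\end{array}
\]
Thus the two diagrams differ in only one abscissa. The middle vertex of $P_j$ is
$V_{j-1}$. The middle vertex of $Q_j$ is $W_j$ if $j<N$, and it is $W_{N+1}$ if
$j=N$. On $[0,1]$, therefore, $h_{P_j}$ is a multiple of $j+1-x$ and $h_{Q_j}$
is a multiple of $x+a_j$. The same holds for $H_{P_j}$ and $H_{Q_j}$ on
$[0,\delta]$.

Each face in the sequence $P_1,Q_1,\dots,P_N,Q_N$ has a vertex that belongs to
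none of the earlier faces. By choosing the ordinate of that vertex, we can give
the height of the face any positive multiplicative constant. In the source we
choose the constants so that $\rho_T=1/h_T$ is a probability density on $[0,1]$:
\begin{equation}\label{densities}
\rho_{P_j}(x)=\frac1{(j+1-x)\log(1+1/j)},\qquad
\rho_{Q_j}(x)=\frac1{(x+a_j)\log(1+1/a_j)} .
\end{equation}
In the target we choose them so that $H_T(0)=1$. Then
\begin{equation}\label{flat}
|H_T-1|\le\delta/a_1\qquad\text{on }[0,\delta],
\end{equation}
and all slopes of $H_T$ are bounded by $C$. Let $\sigma_\eps$ and $\tau_\eps$ be
the metrics \eqref{thin}, and put
\[
\Gamma=\int_0^1\max_T\rho_T(x)\dd x .
\]

\begin{lemma}\label{gamma}
The numbers $a_1,\dots,a_N$ can be chosen so that $\Gamma$ exceeds any given
number less than $N+1$.
\end{lemma}

\begin{proof}
Let $\kappa>0$. Choose $b_N\in(0,1)$ so that $\rho_{P_1}$ has mass greater than
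$1-\kappa$ on $(b_N,1)$. The mass of $\rho_{Q_N}$ on $(0,b_N)$ is
\[
\frac{\log(1+b_N/a_N)}{\log(1+1/a_N)},
\]
which tends to $1$ as $a_N\to0$. So we can choose $a_N$, and then
$b_{N-1}\in(0,b_N)$, in such a way that $\rho_{Q_N}$ has mass greater than
$1-\kappa$ on $(b_{N-1},b_N)$. Choose $a_{N-1}<a_N$ and $b_{N-2}$ in the same
manner, and continue down to $a_1$. We obtain $N+1$ disjoint intervals, each
carrying mass greater than $1-\kappa$ for one of the densities. Hence
$\Gamma>(N+1)(1-\kappa)$.
\end{proof}

\subsection{The cost of a single map}

\begin{proposition}\label{lower}
For the metrics $\sigma_\eps$, $\tau_\eps$ on $S_N$ we have
\[
\liminf_{\eps\to0}K_*\ge\Big(1-\frac\delta{a_1}\Big)\frac{\Lambda\,\Gamma}\delta .
\]
\end{proposition}

\begin{proof}
Let $K$ be any number greater than the lower limit. Lemma \ref{limit} provides
functions $\varphi_T$. Consecutive faces meet along the edges $V_jW_j$
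$(1\le j\le N)$ and $V_jW_{j+1}$ $(1\le j<N)$. Each of these edges lies over an
interval that contains $[0,1]$ in its interior. By (ii), all the $\varphi_T$
agree on $[0,1]$ with one nondecreasing function $\varphi$. Property (i),
applied to $P_1$ and to $Q_N$, gives
\[
\varphi(0)=0,\qquad\varphi(1)=\delta .
\]
By (iii) and \eqref{flat}, for every face $T$ and every
$[\alpha,\beta]\subset[0,1]$,
\[
\Big(1-\frac\delta{a_1}\Big)\Lambda\int_\alpha^\beta\rho_T\dd x
\le K\,\big(\varphi(\beta)-\varphi(\alpha)\big).
\]
The densities are rational functions. So $[0,1]$ splits into finitely many
intervals, on each of which one density is the largest. Use that density on each
interval and add the inequalities. The result is
$(1-\delta/a_1)\Lambda\Gamma\le K\delta$.
\end{proof}

\subsection{A moving window}\label{window}
Put
\[
I=[0,\delta-\delta^2],\qquad m=1+\frac{1-\delta}{\delta^2}.
\]
For $t\in I$ define
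\[
\psi_t(y)=\begin{cases}
y,&y\le t,\\
t+m\,(y-t),&t\le y\le t+\delta^2,\\
y+1-\delta,&t+\delta^2\le y\le\delta,\\
1+\dfrac{y-\delta}{2-\delta},&\delta\le y\le2,\\
y,&y\ge2 .
\end{cases}
\]
This is an increasing piecewise affine homeomorphism with $\psi_t(y_v)=x_v$ for
all vertices. Its slope is $m$ in the \emph{window} $(t,t+\delta^2)$, and lies
between $1/2$ and $1$ elsewhere.

\begin{proposition}\label{upper}
For every face $T$ of $S_N$ and almost every $y$ over which $T$ lies,
\[
\frac1{|I|}\int_Iq_T^{\psi_t}(y)\dd t\le\frac{1+C\delta}\delta .
\]
\end{proposition}

\begin{proof}
Let $a$ and $c$ be the outer vertices of $T$. Since $\psi_t'\ge1/2$, we have
\[
H_T(y)\le C\dist\big(y,\{y_a,y_c\}\big)
\le C\dist\big(\psi_t(y),\{x_a,x_c\}\big)\le C\,h_T(\psi_t(y)).
\]
Hence $q_T^{\psi_t}(y)\le C$ whenever $y$ is outside the window.

Now fix $y$, and let $I_y$ be the set of those $t\in I$ for which $y$ is inside
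the window. It is an interval, and it is empty unless $0<y<\delta$. For
$t\in I_y$ the point
\[
x=\psi_t(y)=m\,y-(m-1)\,t
\]
lies in $[0,1]$ and depends affinely on $t$. Recall that $\rho_T$ has integral
$1$ over $[0,1]$. From \eqref{defq} and \eqref{flat} we get
\[
\int_{I_y}q_T^{\psi_t}(y)\dd t
\le\Big(1+\frac\delta{a_1}\Big)\,m\int_{I_y}\rho_T(\psi_t(y))\dd t
\le\Big(1+\frac\delta{a_1}\Big)\frac m{m-1}\le1+C\delta .
\]
As $|I|=\delta(1-\delta)$, the average over $I$ is at most
$C+(1+C\delta)/\delta$. This is the stated bound, with a larger $C$.
\end{proof}

\subsection{Adding the remaining faces}
Suppose that $S_N$ is a subcomplex of $X$. As $\eps\to0$, the length of an edge
$uv$ of $S_N$ tends to $|x_u-x_v|$ in the source and to $|y_u-y_v|$ in the
target. We call these the \emph{limit lengths}.

Assign source and target lengths to the edges outside $S_N$, independently of
$\eps$ and $\Lambda$. The assignment is \emph{compatible} if, together with the
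limit lengths, it satisfies the strict triangle inequalities in every face
outside $S_N$, in both source and target. It then extends $\sigma_\eps$ and
$\tau_\eps$ to Euclidean metrics on $X$ for all small $\eps$.

\begin{proposition}\label{main}
Fix $a_1,\dots,a_N$. Suppose that a compatible assignment exists for every small
$\delta$. Then for each $\eta>0$ there are Euclidean metrics on $X$ for which
\[
\M<\Big(\frac1\Gamma+\eta\Big)\D_* .
\]
\end{proposition}

\begin{proof}
Fix $\delta$, a compatible assignment, and $\Lambda$. Extend each $F_{\psi_t}$
from $S_N$ to a map $f_t$ of $X$ as follows. On the edges outside $S_N$ take the
affine maps. In each face outside $S_N$, extend the boundary map radially from
barycenter to barycenter.

For small $\eps$ these faces are close to fixed nondegenerate triangles. The
maps on their edges are piecewise affine, with slopes between $1/C_\delta$ and
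$C_\delta$. So the radial extensions are bi-Lipschitz with constant $C_\delta$.
Hence $f_t\in\Q$, and $\D_{f_t}\le C_\delta$ outside $S_N$. The explicit
construction shows that $\D_{f_t}(y)$ is jointly measurable.

On $S_N$ we apply Lemma \ref{fibered} and Proposition \ref{upper}. Note that
$1/(\Lambda q_T^{\psi_t})\le C_\delta$. Lemma \ref{average} now gives
\[
\limsup_{\eps\to0}\M\le\frac{\Lambda\,(1+C\delta)}{2\delta}+C_\delta .
\]
Every map in $\Q$ restricts to a map of $S_N$, and $\D_*\ge K_*/2$. By
Proposition \ref{lower},
\[
\liminf_{\eps\to0}\D_*\ge\Big(1-\frac\delta{a_1}\Big)
\frac{\Lambda\,\Gamma}{2\delta}.
\]
Consequently
\[
\limsup_{\eps\to0}\frac{\M}{\D_*}\le
\frac{1+C\delta+2\delta\,C_\delta/\Lambda}{(1-\delta/a_1)\,\Gamma}.
\]
Choose first $\delta$ small, then $\Lambda$ large, and finally $\eps$ small.
\end{proof}

\section{Proofs of Theorems \ref{thmfail} and \ref{thmgap}}

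By Lemma \ref{gamma}, Proposition \ref{main} and \S\ref{continuity}, it only
remains to produce compatible assignments.

\subsection{Proof of Theorem \ref{thmgap}}
Give every edge outside $S_N$ the length $N+3$ in both metrics. Since $S_N$ is
full, a face outside it has a vertex outside it. Such a face has two sides of
length $N+3$. Its third side has positive length, or limit length, at most
$N+3$. The assignment is therefore compatible.\qed

\subsection{Proof of Theorem \ref{thmfail}}
Two faces of $X$ with a common edge form a copy of $S_1$. Its vertices are
$V_0,W_1,V_1,W_2$, and the common edge is $V_1W_1$. This copy need not be full,
because $V_0W_2$ may be an edge of $X$. Write $a=a_1$. The table lists the limit
lengths and, in its last column, the lengths we assign to $V_0W_2$ if that edge
is present.
\[
\begin{array}{c|ccccc|c}
&V_1V_0&V_0W_1&V_1W_1&V_1W_2&W_2W_1&V_0W_2\\ \hline
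\text{source}&a&2&2+a&1+a&1&1+a\\
\text{target}&a&2&2+a&a+\delta&2-\delta&a+\delta
\end{array}
\]
All other edges are given the length $3$.

A face with a vertex other than these four has two sides of length $3$ and a
third side of length at most $3$. The only other possible faces outside $S_1$
are $V_1V_0W_2$ and $W_1V_0W_2$. In the source their sides are
\[
(a,\;1+a,\;1+a)\quad\text{and}\quad(2,\;1,\;1+a).
\]
In the target they are
\[
(a,\;a+\delta,\;a+\delta)\quad\text{and}\quad(2,\;2-\delta,\;a+\delta).
\]
Since $0<a<1$ and $0<\delta<a/2$, all these triples satisfy the strict triangle
inequalities. So the assignment is compatible. Lemma \ref{gamma} with $N=1$
allows $\Gamma$ to exceed any number less than $2$, which completes the
proof.\qed

\section{Open Questions}\label{open}

The construction uses triangles that are thin near their middle vertex. It is
this thinness that fixes the ends of the compressed interval in
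Lemma~\ref{limit}(i). An ideal hyperbolic triangle is never thin at its center,
so the argument does not carry over to the metrics of \cite{CP,FG1}.

\begin{question}
Does the Gerstenhaber--Rauch principle hold for complete ideal hyperbolic
metrics on a finite two-dimensional complex?
\end{question}

In Theorem \ref{thmgap} the ratio $\M/\D_*$ is made small by increasing the
number of faces.

\begin{question}
For a fixed complex $X$, is $\M/\D_*$ bounded below by a positive constant? For
two triangles, is its infimum equal to $1/2$?
\end{question}

\end{document}
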